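\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\D}{\mathscr{D}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ai}{\sqrt{-1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ding}{Ding}
\DeclareMathOperator{\Chow}{Chow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
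\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Basis divisors and the Hilbert--Mumford criterion for anticanonically balanced metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hashimoto's theorem that a Fano manifold carries an anticanonically balanced metric at level $m$ exactly when it is $F$-polystable at that level, with no restriction on the automorphism group. A destabilising ray is ruled out by testing stability on finitely many divisors, all lying on one log resolution of one basis divisor. The argument uses neither integration over flat limits nor rational approximation of rays.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

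\subsection{Background}

By the work of Luo \cite{Luo} and S.~Zhang \cite{Zhang}, balanced metrics on a projective manifold are governed by Chow stability. On a Fano manifold $X$ a hermitian metric on $-K_X$ is itself a volume form, and this led Donaldson \cite{Don} to a second notion, that of anticanonically balanced metrics. They are the critical points of the quantised Ding functional \cite{BBGZ,BWN}, which is convex along Bergman geodesics by a theorem of Berndtsson \cite{Bern}.

Saito--Takahashi \cite{ST} computed the slope of this functional along the rays given by test configurations, and showed that an anticanonically balanced metric forces an algebraic condition which they named $F$-polystability. Hashimoto \cite{Has} proved the converse, with the Ding invariant taking the place of the Donaldson--Futaki invariant used in \cite{ST}. The difficulty is that test configurations give only rays with integral weights, whereas a minimising sequence can escape in an irrational direction. In \cite{Has} the slope is written as an integral over the flat limit of the embedded manifold. The ray is then approximated by rational rays with the same flat limit, following Hashimoto--Keller \cite{HK}, and further arguments deal with the equality case and with automorphisms. The survey \cite{HasS} describes the same reduction to integral rays, and we know of no other proof.

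Separately, Rubinstein--Tian--Zhang \cite{RTZ} showed that an anticanonically balanced metric exists if the invariant $\delta_m$ of Fujita--Odaka \cite{FO} exceeds $1$, and that existence implies $\delta_m \ge 1$. This leaves open the case $\delta_m = 1$, which occurs already for $\PP^n$ and which a polystability criterion has to decide.

\subsection{Statement of the results}

The purpose of this paper is to give a simpler proof of the following result. The terminology is explained in \S\ref{sec:dg} and \S\ref{sec:ag}.

\begin{theorem}[{\cite[Theorem 1.1]{Has}}] \label{thm:main}
Let $X$ be a Fano manifold and suppose that $-mK_X$ is very ample. The following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $X$ has an anticanonically balanced metric at level $m$.
\item Every very ample test configuration $(\CX,\CL)$ of exponent $m$ for $(X,-K_X)$ satisfies
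\[
\Ding(\CX,\CL)+\Chow_m(\CX,\CL)\ge 0,
\]
and equality holds precisely for the product ones.
\end{enumerate}
When they hold, the anticanonically balanced metric is unique up to $\Aut_0(X)$.
\end{theorem}

Here is the argument for (ii) $\Rightarrow$ (i). If the quantised Ding functional has no minimum, it has nonpositive slope along a ray orthogonal to its symmetries. The ray is given by a basis $s_1,\dots,s_N$ of $H^0(X,-mK_X)$ and real weights $\lambda_i$ with sum zero. We keep the basis, and apply (ii) to the integral weights $\ord_E s_i$, where $E$ runs over the divisors on a log resolution of $\sum_i \dv s_i$. This shows that $\frac{1}{mN}\sum_i \dv s_i$ is log canonical, and that each $E$ of log discrepancy zero gives a product test configuration. Orthogonality then yields $\sum_i \lambda_i \ord_E s_i=0$ for these $E$. Hence
\[
\frac1m\sum_i\Big(\frac1N+\epsilon\lambda_i\Big)\dv s_i
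\]
is still log canonical for small $\epsilon>0$, and an elementary inequality shows that the slope of the ray is positive, a contradiction. The arithmetic nature of the $\lambda_i$ plays no part.

The proof rests on two classical theorems, resolution of singularities and the weighted Poincar\'e inequality \eqref{eq:poincare}. The convexity and the slope formula that we need are derived from them in a few lines. We do not use the slope of the Monge--Amp\`ere energy, the semicontinuity of singularity exponents, or the structure theory of $\Aut_0(X)$.

Several ingredients are due to others. The two estimates in Proposition \ref{prop:est} are adapted from Rubinstein--Tian--Zhang \cite[\S 3]{RTZ}: the first is their local estimate, and the second is a weighted form of their use of the arithmetic--geometric mean inequality. Testing stability on divisors over $X$ goes back to \cite{Fuj,FO}. The slope formula is a special case of a theorem of Berman \cite{Ber}, and the proof of (i) $\Rightarrow$ (ii) follows \cite{ST}. Lemma \ref{lem:ray} is a finite dimensional form of a known principle for invariant convex functions; see \cite{DR}, \cite[Corollary 2.28]{BJ} and \cite[\S 4]{HasS}. What we believe to be new is the orthogonality relation of Lemma \ref{lem:product}, together with its use in perturbing the basis divisor.

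The same estimates give the main application in \cite{Has}, this time without passing through balanced metrics and with no hypothesis on vector fields.

\begin{corollary}[{cf.~\cite[Corollary 1.2]{Has}}] \label{cor:delta}
Let $X$ and $m$ be as in Theorem \ref{thm:main}. Then $\delta_m>1$ if and only if $\Ding+\Chow_m$ is positive on all nontrivial very ample test configurations of exponent $m$.
\end{corollary}

The extensions to solitons and coupled metrics in \cite{Has} are not considered here.

\subsection{Organisation of the paper}

The definitions are collected in \S\ref{sec:dg} and \S\ref{sec:ag}. In \S\ref{sec:slopes} we prove convexity and the slope formula, and examine product test configurations. The two estimates and the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:delta} are in \S\ref{sec:proof}.

\section{Differential-geometric preliminaries} \label{sec:dg}

\subsection{Balanced metrics and the quantised Ding functional}

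Throughout, $n=\dim X$, $V=H^0(X,-mK_X)$ and $N=\dim V$. Let $s=(s_1,\dots,s_N)$ be a basis of $V$. In local coordinates write $s_i=f_i\,(\partial_{x_1}\wedge\dots\wedge\partial_{x_n})^{\otimes m}$. Then
\[
\Big(\sum_i|s_i|^2\Big)^{-1/m}:=\Big(\sum_i|f_i|^2\Big)^{-1/m}\prod_{j=1}^n \ai\,dx_j\wedge d\bar x_j
\]
is a globally defined volume form, and other expressions of the same homogeneity in the $|s_i|$ are read in the same way. Let $\mu_s$ be this volume form rescaled to have mass $1$, and let $\omega_s=\frac{\ai}{m}\partial\bar\partial\log\sum_i|f_i|^2$ be the Fubini--Study metric of $s$. Both depend only on the hermitian form on $V$ for which $s$ is orthonormal.

\begin{definition}
This hermitian form, and the metric $\omega_s$, are \textbf{anticanonically balanced} at level $m$ if
\[
\int_X\frac{s_i\bar s_j}{\sum_l|s_l|^2}\,d\mu_s=\frac{\delta_{ij}}{N}\qquad (1\le i,j\le N).
\]
\end{definition}

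We fix a reference basis to identify $V$ with $\C^N$; adjoints and determinants refer to it. The \textbf{quantised Ding functional} is
\[
\D(s)=-\log\int_X\Big(\sum_i|s_i|^2\Big)^{-1/m}-\frac{1}{mN}\log|\det (s_1,\dots,s_N)|^2 .
\]
It too depends only on the hermitian form, or equivalently on the positive definite matrix $P=\sum_i s_is_i^*$, and we also write it as $\D(P)$. An element $g\in GL(V)$ sends $s$ to $gs=(gs_1,\dots,gs_N)$ and $P$ to $gPg^*$.

For $\lambda\in\R^N$, let $\Lambda$ be the endomorphism with $\Lambda s_i=\lambda_is_i$. The path $t\mapsto e^{t\Lambda/2}s$ is a \textbf{Bergman geodesic}. By simultaneous diagonalisation, any two positive definite hermitian forms are joined by one. We put $f_{s,\lambda}(t)=\D(e^{t\Lambda/2}s)$, so that
\begin{equation} \label{eq:f}
f_{s,\lambda}(t)=\ell_{s,\lambda}(t)-\frac{t}{mN}\sum_i\lambda_i+\mathrm{const},
\qquad
\ell_{s,\lambda}(t):=-\log\int_X\Big(\sum_ie^{t\lambda_i}|s_i|^2\Big)^{-1/m}.
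\end{equation}
Differentiating gives
\[
f_{s,\lambda}'(0)=\frac1m\sum_i\lambda_i\Big(\int_X\frac{|s_i|^2}{\sum_l|s_l|^2}\,d\mu_s-\frac1N\Big).
\]
Letting $s$ run over the orthonormal bases of a given form, we see that the anticanonically balanced forms are exactly the critical points of $\D$.

\subsection{Automorphisms}

Let $\Gamma\subset GL(V)$ be the subgroup preserving $X\subset\PP(V^\vee)$. Its elements are the maps $c\,a^*$, where $c\in\C^*$ and $a^*$ is the natural pullback of sections by some $a\in\Aut(X)$. Scalars do not change $\D$, and $a^*$ does not change the integral in its definition. Therefore
\begin{equation} \label{eq:chi}
\D(gs)=\D(s)+\chi(g)\quad (g\in\Gamma),\qquad \chi(c\,a^*):=-\frac{1}{mN}\log|\det a^*|^2 .
\end{equation}
The kernel $G$ of the homomorphism $\chi:\Gamma\to\R$ is a closed subgroup of $GL(V)$ which contains the scalars and leaves $\D$ invariant. We write $\g$ for its Lie algebra.

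\section{Algebro-geometric preliminaries} \label{sec:ag}

\subsection{Test configurations and weighted bases}

\begin{definition}
A \textbf{very ample test configuration of exponent $m$} consists of a scheme $\CX$ with a $\C^*$-action, an equivariant flat projective morphism $\tau:\CX\to\C$, a linearised relatively very ample line bundle $\CL$, and an identification of the fibre over $1$ with $(X,-mK_X)$. It is \textbf{product} if $\CX\cong X\times\C$ over $\C$. It is \textbf{trivial} if this isomorphism can be chosen equivariant, with the trivial action on $X$.
\end{definition}

All test configurations below are of this kind; they need not be normal. The action identifies the part over $\C^*$ with $(X,-mK_X)\times\C^*$, so $H^0(\CX,\CL)$ is a graded $\C[\tau]$-submodule of $V\otimes\C[\tau^{\pm1}]$.

A \textbf{weighted basis} $(s,w)$ is a basis $s$ of $V$ together with $w\in\Z^N$. It defines a test configuration $(\CX_{s,w},\CL_{s,w})$, namely the closure of the image of
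\[
X\times\C^*\to\PP^{N-1}\times\C,\qquad (x,\tau)\mapsto\big([\tau^{-w_1}s_1(x):\dots:\tau^{-w_N}s_N(x)],\tau\big),
\]
polarised by $\CO(1)$. The sections $\tau^{-w_i}s_i$ generate the line bundle $\CL_{s,w}$. We call $(s,w)$ \textbf{complete} if they also form a basis of the $\C[\tau]$-module $H^0(\CX_{s,w},\CL_{s,w})$.

Every test configuration comes from a complete weighted basis (cf.~\cite[Proposition 3.7]{RT}). Indeed, $H^0(\CX,\CL)$ is finitely generated, graded and torsion free, so it has a homogeneous basis $\tau^{-w_i}s_i$. This basis embeds $\CX$ in $\PP^{N-1}\times\C$, and by flatness $\CX$ is the closure of its part over $\C^*$. The \textbf{total weight} of $(\CX,\CL)$ is $\wt(\CX,\CL):=\sum_iw_i$ for such a basis. For an arbitrary weighted basis,
\begin{equation} \label{eq:wt}
\sum_iw_i\le\wt(\CX_{s,w},\CL_{s,w}),\quad\text{with equality if and only if $(s,w)$ is complete.}
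\end{equation}
To see this, express the $\tau^{-w_i}s_i$ in a homogeneous basis of the module. The resulting matrix has polynomial entries, and its determinant is a nonzero multiple of $\tau^{\wt-\sum_iw_i}$.

\subsection{Ding invariant and Chow weight}

Let $(\CX^\nu,\CL^\nu)$ be the normalisation of $(\CX,\CL)$, and let $\bar\CL^\nu$ be the extension of $\CL^\nu$ to the natural compactification over $\PP^1$. There is a unique $\Q$-divisor $D$ supported on the central fibre $\CX^\nu_0$ such that the identification of $\CL^\nu$ with $-mK_{\CX^\nu/\C}$ over $\C^*$ extends to $\CL^\nu\cong-m(K_{\CX^\nu/\C}+D)$. Put
\[
\lct(\CX,\CL)=\sup\{c\in\R \mid (\CX^\nu,D+c\,\CX^\nu_0)\text{ is sub log canonical}\},
\qquad
\mathrm{E}(\CX,\CL)=\frac{(\bar\CL^\nu)^{n+1}}{(n+1)m^{n+1}(-K_X)^n}.
\]

\begin{definition}
The \textbf{Ding invariant} and the \textbf{Chow weight} are
\[
\Ding(\CX,\CL)=\lct(\CX,\CL)-1-\mathrm{E}(\CX,\CL),\qquad
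\Chow_m(\CX,\CL)=\mathrm{E}(\CX,\CL)-\frac{\wt(\CX,\CL)}{mN}.
\]
\end{definition}

The intersection number cancels in their sum, which we denote by
\begin{equation} \label{eq:F}
F(\CX,\CL)=\lct(\CX,\CL)-1-\frac{\wt(\CX,\CL)}{mN}.
\end{equation}

\begin{remark}
In \cite{Has} the total weight is written as a trace of the generator of the action. We normalise it as in \cite{ST}; this is the normalisation for which $\Chow_m$ is independent of the linearisation. The trace must be taken for a complete weighted basis. For example, on $\PP^1$ with $m=2$, the basis $(x^4,x^3y,x^2y^2,xy^3,y^4)$ with weights $(0,0,-1,0,0)$ defines the trivial test configuration of total weight $0$.
\end{remark}

\section{Convexity and the slope formula} \label{sec:slopes}

\subsection{Convexity}

We use the following weighted Poincar\'e inequality \cite[\S 2.4]{Fut}, which is also a case of H\"ormander's $L^2$-estimate. Let $\mu$ be a smooth volume form of mass $1$ on $X$, with local density $e^{-\phi}$, such that $\omega=\ai\partial\bar\partial\phi$ is positive. Then every smooth real function $u$ satisfies
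\begin{equation} \label{eq:poincare}
\int_Xu^2\,d\mu-\Big(\int_Xu\,d\mu\Big)^2\le\int_X|\bar\partial u|^2_\omega\,d\mu .
\end{equation}

\begin{lemma}[{cf.~\cite{Bern}, \cite[\S 2]{ST}}] \label{lem:convex}
The function $f_{s,\lambda}$ is convex. If $f_{s,\lambda}''(0)=0$, then $e^{z\Lambda}\in\Gamma$ for all $z\in\C$.
\end{lemma}

\begin{proof}
It is enough to compute at $t=0$, since $s$ may be replaced by $e^{t\Lambda/2}s$. Embed $X$ in $\PP^{N-1}$ by $s$, and give $\PP^{N-1}$ the metric $\ai\partial\bar\partial\log|Z|^2$, which restricts to $m\omega_s$. The vector field $v=\sum_i\lambda_iZ_i\partial_{Z_i}$ is the $(1,0)$-gradient of $u=\sum_i\lambda_i|Z_i|^2/|Z|^2$, and $|v|^2=\sum_i\lambda_i^2|Z_i|^2/|Z|^2-u^2$. Along $X$, split $v=v^\top+v^\perp$ into tangential and normal parts. At $t=0$ the potential $\phi_t=\frac1m\log\sum_ie^{t\lambda_i}|s_i|^2$ satisfies
\[
\dot\phi=\frac um,\qquad \ddot\phi=\frac{|v|^2}{m},\qquad |\bar\partial\dot\phi|^2_{\omega_s}=\frac{|v^\top|^2}{m}.
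\]
Differentiating \eqref{eq:f} twice and applying \eqref{eq:poincare}, we get
\[
f_{s,\lambda}''(0)=\int_X\ddot\phi\,d\mu_s-\int_X\dot\phi^2\,d\mu_s+\Big(\int_X\dot\phi\,d\mu_s\Big)^2\ge\frac1m\int_X|v^\perp|^2\,d\mu_s\ge0 .
\]
If $f_{s,\lambda}''(0)=0$, then $v$ is tangent to $X$, so its flow preserves $X$.
\end{proof}

Since $f_{s,\lambda}$ is convex and has bounded derivative, it has a finite \textbf{slope}
\[
\sigma(s,\lambda):=\lim_{t\to+\infty}\frac{f_{s,\lambda}(t)}{t}.
\]
The slope does not change when the same constant is added to every $\lambda_i$.

\subsection{The slope formula}

\begin{lemma}[{cf.~\cite[\S 3]{Ber}}] \label{lem:slope}
For every weighted basis, $F(\CX_{s,w},\CL_{s,w})\le\sigma(s,w)$, with equality if and only if $(s,w)$ is complete.
\end{lemma}

\begin{proof}
Write $(\CX,\CL)=(\CX_{s,w},\CL_{s,w})$. By \eqref{eq:f}, \eqref{eq:wt} and \eqref{eq:F}, it suffices to show that $\ell_{s,w}(t)/t\to\lct(\CX,\CL)-1$.

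Take a resolution $p:\CX'\to\CX^\nu$ which is an isomorphism over $\C^*$ and whose central fibre $\sum_jb_jF_j$ has simple normal crossing support. Write $K_{\CX'}=p^*(K_{\CX^\nu}+D)+\sum_jk_jF_j$, so that $\lct(\CX,\CL)=\min_j(k_j+1)/b_j$. The sections $\tau^{-w_i}s_i$ generate $-m(K_{\CX^\nu/\C}+D)$. Hence the volume form
\[
\Omega=\Big(\sum_i|\tau^{-w_i}s_i|^2\Big)^{-1/m}\wedge\ai\,d\tau\wedge d\bar\tau
\]
on $X\times\C^*$ is, locally on $\CX'$, a smooth positive volume form times $\prod_j|z_j|^{2k_j}$, where $z_j$ is an equation of $F_j$. It follows that $\int_{|\tau|<1}|\tau|^{-2c}\,\Omega$ is finite if and only if $c<\lct(\CX,\CL)$. On the other hand, substituting $t=-\log|\tau|^2$ gives
\[
\int_{|\tau|<1}|\tau|^{-2c}\,\Omega=2\pi\int_0^\infty e^{(c-1)t-\ell_{s,w}(t)}\,dt .
\]
This is finite if $c-1<\lim\ell_{s,w}(t)/t$, and infinite if $c-1>\lim\ell_{s,w}(t)/t$.
\end{proof}

\subsection{Product test configurations}

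We say that an endomorphism $\Lambda$ of $V$ is \textbf{orthogonal to $\g$} if $\re\tr(\Lambda\xi)=0$ for all $\xi\in\g$. If $\Lambda$ has real eigenvalues, this forces $\tr\Lambda=0$, because $\g$ contains the identity.

\begin{lemma} \label{lem:product}
Let $(s,w)$ be a complete weighted basis whose test configuration is product.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $\D$ is bounded below, then $\sigma(s,w)=0$.
\item Suppose that $\sigma(s,w)=0$. If $\Lambda s_i=\lambda_is_i$ with $\lambda\in\R^N$, and $\Lambda$ is orthogonal to $\g$, then $\sum_i\lambda_iw_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $W$ by $Ws_i=w_is_i$. Since $\Pic(X\times\C)=\Pic(X)$, there is an isomorphism $\Phi:(X,-mK_X)\times\C\to(\CX_{s,w},\CL_{s,w})$ over $\C$, and we may take it to be the identity over $1$. By completeness, $\Phi^*(\tau^{-w_i}s_i)$ is a basis of the module $V\otimes\C[\tau]$. So it equals $h(\tau)s_i$ for a regular map $h:\C\to GL(V)$. Over $\C^*$, the map $\Phi$ is an algebraic family of automorphisms of $(X,-mK_X)$, which act on $V$ by elements $g(\tau)=c_\tau a_\tau^*$ of $\Gamma$. Thus
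\[
h(\tau)=g(\tau)\,\tau^{-W}\qquad(\tau\in\C^*).
\]
The function $\det a_\tau^*$ is a unit of $\C[\tau^{\pm1}]$ with value $1$ at $\tau=1$, hence a power of $\tau$. So $\chi(g(\tau))=\kappa\log|\tau|^2$ for a constant $\kappa$. Taking $\tau=e^{-t/2}$ in \eqref{eq:chi}, we find
\[
f_{s,w}(t)=\D(h(\tau)s)-\chi(g(\tau))=\kappa t+O(1)\qquad(t\to+\infty),
\]
because $h(\tau)\to h(0)\in GL(V)$. Therefore $\kappa=\sigma(s,w)$.

(i) If $\D$ is bounded below, then \eqref{eq:chi} applied to the powers of an element of $\Gamma$ shows that $\chi=0$. Hence $\kappa=0$.

(ii) Now $\kappa=0$, so the path $g(\tau)=h(\tau)\tau^W$, $0<\tau\le1$, lies in $G$. Consequently
\[
\tau\,g^{-1}g'=W+\tau\cdot\tau^{-W}h^{-1}h'\,\tau^W\in\g .
\]
Multiply by $\Lambda$ and take the trace. As $\Lambda$ commutes with $\tau^W$, orthogonality gives
\[
0=\tr(\Lambda W)+\tau\re\tr(\Lambda h^{-1}h').
\]
The matrix $h^{-1}h'$ is regular at $0$, so letting $\tau\to0$ yields $\tr(\Lambda W)=0$.
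\end{proof}

\begin{remark}
In (ii) the endomorphism $W$ need not itself lie in $\g$. On $\PP^1$ with $m=1$, the basis $(x^2,xy,y^2+xy)$ with weights $(2,1,0)$ is complete and defines a product test configuration, but $W$ does not preserve the conic.
\end{remark}

\section{Proof of the main results} \label{sec:proof}

\subsection{Two estimates for the slope}

Given a basis $s$, choose a log resolution $\rho:Y\to X$ of $\sum_i\dv s_i$. Let $\CE_s$ be the finite set of prime divisors on $Y$ which are exceptional or occur in some $\rho^*\dv s_i$. Their union has simple normal crossings. For $E\in\CE_s$ put
\[
A(E)=1+\ord_EK_{Y/X}\ge1,\qquad \beta_s(E)=A(E)-\frac{1}{mN}\sum_i\ord_Es_i .
\]
Thus $\beta_s(E)$ is the log discrepancy of $E$ with respect to the \textbf{basis divisor} $\frac1{mN}\sum_i\dv s_i$.

\begin{proposition} \label{prop:est}
Let $s$ be a basis of $V$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
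\item If $E\in\CE_s$ and $w_i=\ord_Es_i$, then $\sigma(s,w)\le\beta_s(E)$.
\item Let $\lambda\in\R^N$ be nonzero with $\sum_i\lambda_i=0$. Suppose that for each $E\in\CE_s$, either $\beta_s(E)>0$, or $\beta_s(E)=0$ and $\sum_i\lambda_i\ord_Es_i=0$. Then $\sigma(s,\lambda)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take a small coordinate polydisc in $Y$ around a general point of $E$, with $E=\{z_1=0\}$. There the Jacobian of $\rho$ is $z_1^{A(E)-1}$ times a unit, and the local functions $f_i$ representing $s_i$ satisfy $|f_i\circ\rho|\le C|z_1|^{w_i}$. On the region $|z_1|^2\le e^{-t}$, the sum $\sum_ie^{tw_i}|f_i\circ\rho|^2$ is therefore bounded independently of $t$. Integrating over this region alone gives, for large $t$ and some $c,c'>0$,
\[
e^{-\ell_{s,w}(t)}\ge c\int_{|z_1|^2\le e^{-t}}|z_1|^{2A(E)-2}\ai\,dz_1\wedge d\bar z_1=c'e^{-tA(E)} .
\]
The claim now follows from \eqref{eq:f}.

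(ii) Put $a_i=\frac1N+\epsilon\lambda_i$, so that $\sum_ia_i=1$ and $\sum_ia_i\lambda_i=\epsilon|\lambda|^2$. As $\CE_s$ is finite, the hypothesis allows us to fix $\epsilon>0$ so small that all $a_i$ are positive and
\begin{equation} \label{eq:lc}
A(E)-\frac1m\sum_ia_i\ord_Es_i=\beta_s(E)-\frac\epsilon m\sum_i\lambda_i\ord_Es_i\ge0\qquad(E\in\CE_s).
\end{equation}
Next fix $\eta\in(0,1)$ so small that $\theta:=(1-\eta)\epsilon|\lambda|^2+\eta\min_i\lambda_i$ is positive. For $t\ge0$, the sum $S_t=\sum_ie^{t\lambda_i}|s_i|^2$ satisfies
\[
S_t\ge\prod_i\big(e^{t\lambda_i}|s_i|^2\big)^{a_i}=e^{t\epsilon|\lambda|^2}\prod_i|s_i|^{2a_i}
\qquad\text{and}\qquad
S_t\ge e^{t\min_i\lambda_i}S_0 .
\]
Combining these with exponents $1-\eta$ and $\eta$, we obtain
\[
\int_XS_t^{-1/m}\le e^{-t\theta/m}\int_XS_0^{-\eta/m}\prod_i|s_i|^{-2(1-\eta)a_i/m}.
\]
Locally on $Y$, the last integrand is a smooth volume form times $\prod_E|z_E|^{2\gamma_E-2}$, where $z_E$ is an equation of $E$ and
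\[
\gamma_E=A(E)-\frac{1-\eta}{m}\sum_ia_i\ord_Es_i\ge\eta A(E)>0
\]
by \eqref{eq:lc}. So the last integral is finite, and $\sigma(s,\lambda)\ge\theta/m>0$.
\end{proof}

\subsection{A destabilising ray}

\begin{lemma} \label{lem:ray}
If $\D$ has no minimum, then there are a basis $s$ and a nonzero $\lambda\in\R^N$ such that $\sigma(s,\lambda)\le0$ and the associated endomorphism $\Lambda$ is orthogonal to $\g$.
\end{lemma}

\begin{proof}
Choose numbers $c_j$ with $\inf\D<c_j\le\D(I)$ and $c_j\to\inf\D$. Among the hermitian matrices $B$ with $\D(e^B)\le c_j$, let $B_j$ minimise $\|B\|^2=\tr B^2$. Then $\|B_j\|\to\infty$, since a limit point would give a minimum of $\D$.

Let $\xi\in\g$ and $P_r=e^{r\xi}e^{B_j}e^{r\xi^*}$ for $r\in\R$. Since $\D(P_r)$ is independent of $r$, the function $\tr\big((\log P_r)^2\big)$ is smallest at $r=0$. Its derivative there is
\[
2\tr\big(B_je^{-B_j}(\xi e^{B_j}+e^{B_j}\xi^*)\big)=4\re\tr(B_j\xi).
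\]
Hence $B_j$ is orthogonal to $\g$.

Pass to a subsequence so that $B_j/\|B_j\|\to\Lambda$. Then $\Lambda$ is hermitian, nonzero and orthogonal to $\g$. By convexity, $\D(e^{tB_j/\|B_j\|})\le\D(I)$ for $0\le t\le\|B_j\|$, and so $\D(e^{t\Lambda})\le\D(I)$ for all $t\ge0$. Take for $s$ an orthonormal eigenbasis of $\Lambda$, and for $\lambda$ its eigenvalues. Then $f_{s,\lambda}(t)=\D(e^{t\Lambda})$ is bounded above for $t\ge0$, so $\sigma(s,\lambda)\le0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of \emph{(ii)} $\Rightarrow$ \emph{(i)}]
A minimum of $\D$ is anticanonically balanced. Suppose that there is none, and take $(s,\lambda)$ from Lemma \ref{lem:ray}; in particular $\sum_i\lambda_i=0$. Let $E\in\CE_s$ and $w_i=\ord_Es_i$. The hypothesis, Lemma \ref{lem:slope} and Proposition \ref{prop:est}(i) give
\begin{equation} \label{eq:chain}
0\le F(\CX_{s,w},\CL_{s,w})\le\sigma(s,w)\le\beta_s(E).
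\end{equation}
If $\beta_s(E)=0$, all three inequalities are equalities. The first then says that the test configuration is product, the second that $(s,w)$ is complete, and the third that $\sigma(s,w)=0$. By Lemma \ref{lem:product}(ii), $\sum_i\lambda_i\ord_Es_i=0$. Thus Proposition \ref{prop:est}(ii) applies and gives $\sigma(s,\lambda)>0$, contrary to the choice of $(s,\lambda)$.
\end{proof}

\begin{proof}[Proof of \emph{(i)} $\Rightarrow$ \emph{(ii)}]
Let $H$ be an anticanonically balanced form. By convexity it minimises $\D$. Given $(\CX,\CL)$, choose a complete weighted basis $(s,w)$ for it with $w_1\ge\dots\ge w_N$. The Gram--Schmidt process replaces $s_i$ by a combination of $s_1,\dots,s_i$, so it does not change the module spanned by the $\tau^{-w_i}s_i$. We may thus assume that $s$ is $H$-orthonormal. Then $f_{s,w}$ is convex with $f_{s,w}'(0)=0$, and
\[
F(\CX,\CL)=\sigma(s,w)\ge0
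\]
by Lemma \ref{lem:slope}. If equality holds, $f_{s,w}$ is constant for $t\ge0$. By Lemma \ref{lem:convex} the matrices $\mathrm{diag}(\tau^{-w_i})$ then preserve $X\subset\PP^{N-1}$, so $\CX=X\times\C$. Conversely, if $(\CX,\CL)$ is product, then $F(\CX,\CL)=0$ by Lemma \ref{lem:product}(i).
\end{proof}

\begin{proof}[Proof of uniqueness]
Two anticanonically balanced forms have orthonormal bases $s$ and $e^{\Lambda/2}s$ for suitable $s$ and $\lambda$. The convex function $f_{s,\lambda}$ is critical at $0$ and at $1$, hence constant on $[0,1]$. By Lemma \ref{lem:convex}, $e^{t\Lambda/2}$ is a path in $\Gamma$ starting at the identity. So $e^{\Lambda/2}=c\,a^*$ with $a\in\Aut_0(X)$, and the two metrics are $\omega_s$ and $a^*\omega_s$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:delta}}

By definition, $\delta_m$ is the infimum of the log canonical thresholds of all basis divisors $\frac1{mN}\sum_i\dv s_i$. This infimum is attained; see \cite[\S 3]{RTZ}. So $\delta_m>1$ if and only if $\beta_s(E)>0$ for every basis $s$ and every $E\in\CE_s$. Note also that a test configuration is trivial exactly when $H^0(\CX,\CL)=\tau^{-k}V\otimes\C[\tau]$ for some $k$, that is, when the weights of a complete weighted basis are all equal. In that case $F=0$ by Lemma \ref{lem:slope}.

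Suppose that $\delta_m>1$, and let $(s,w)$ be a complete weighted basis of a nontrivial test configuration. Then $\lambda_i=w_i-\frac1N\sum_jw_j$ defines a nonzero vector, and $F=\sigma(s,w)=\sigma(s,\lambda)>0$ by Proposition \ref{prop:est}(ii).

Conversely, suppose that $F>0$ on all nontrivial test configurations, and that $\beta_s(E)\le0$ for some $s$ and $E$. With $w_i=\ord_Es_i$, the chain \eqref{eq:chain} holds and consists of equalities. So $(s,w)$ is complete and its test configuration is trivial, whence all the $w_i$ are equal. They are in fact zero, because $-mK_X$ has no base points. But then $\beta_s(E)=A(E)>0$, a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{Ber} R.~J.~Berman, \emph{K-polystability of $\Q$-Fano varieties admitting K\"ahler--Einstein metrics}, Invent. Math. \textbf{203} (2016), 973--1025.

\bibitem{BBGZ} R.~J.~Berman, S.~Boucksom, V.~Guedj and A.~Zeriahi, \emph{A variational approach to complex Monge--Amp\`ere equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 179--245.

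\bibitem{BWN} R.~J.~Berman and D.~Witt Nystr\"om, \emph{Complex optimal transport and the pluripotential theory of K\"ahler--Ricci solitons}, arXiv:1401.8264.

\bibitem{Bern} B.~Berndtsson, \emph{A Brunn--Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. \textbf{200} (2015), 149--200.

\bibitem{BJ} S.~Boucksom and M.~Jonsson, \emph{On the Yau--Tian--Donaldson conjecture for weighted cscK metrics}, arXiv:2509.15016.

\bibitem{DR} T.~Darvas and Y.~A.~Rubinstein, \emph{Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics}, J. Amer. Math. Soc. \textbf{30} (2017), 347--387.

\bibitem{Don} S.~K.~Donaldson, \emph{Some numerical results in complex differential geometry}, Pure Appl. Math. Q. \textbf{5} (2009), 571--618.

\bibitem{Fuj} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

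\bibitem{FO} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem{Fut} A.~Futaki, \emph{K\"ahler--Einstein metrics and integral invariants}, Lecture Notes in Math. \textbf{1314}, Springer, 1988.

\bibitem{Has} Y.~Hashimoto, \emph{Anticanonically balanced metrics and the Hilbert--Mumford criterion for the $\delta_m$-invariant of Fujita--Odaka}, arXiv:2104.12346.

\bibitem{HasS} Y.~Hashimoto, \emph{Balanced metrics for extremal K\"ahler metrics and Fano manifolds}, arXiv:2311.11612.

\bibitem{HK} Y.~Hashimoto and J.~Keller, \emph{About J-flow, J-balanced metrics, uniform J-stability and K-stability}, Asian J. Math. \textbf{22} (2018), 391--412.

\bibitem{Luo} H.~Luo, \emph{Geometric criterion for Gieseker--Mumford stability of polarized manifolds}, J. Differential Geom. \textbf{49} (1998), 577--599.

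\bibitem{RT} J.~Ross and R.~Thomas, \emph{A study of the Hilbert--Mumford criterion for the stability of projective varieties}, J. Algebraic Geom. \textbf{16} (2007), 201--255.

\bibitem{RTZ} Y.~A.~Rubinstein, G.~Tian and K.~Zhang, \emph{Basis divisors and balanced metrics}, J. Reine Angew. Math. \textbf{778} (2021), 171--218; arXiv:2008.08829.

\bibitem{ST} S.~Saito and R.~Takahashi, \emph{Stability of anti-canonically balanced metrics}, Asian J. Math. \textbf{23} (2019), 1041--1058; arXiv:1607.05534.

\bibitem{Zhang} S.~Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. \textbf{104} (1996), 77--105.

\end{thebibliography}

\end{document}
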